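\documentclass[reqno,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title[Random directed forests and the Brownian web]{Random directed forests with crossings: a necessary and sufficient condition for convergence to the Brownian web.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Generalized Random Directed Forest, each site of $\Z^2$ is joined to an open site of the $W$-th open $L_1$ level above it. The resulting paths are not Markovian and can cross. Valle and Zuazn\'abar proved convergence to the Brownian web when $W$ is bounded, $\pr[W=1]>0$ and the upmost open site of the level is chosen. We give a necessary and sufficient condition for convergence, valid for every law of $W$ and every rule for choosing the site within the level. For the upmost choice it reads $\pr[W>y]=o(y^{-3/2})$. For the uniform choice, which had been left open even for bounded $W$, it reads $\pr[W>y]=o(y^{-3})$.
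\end{abstract}

\maketitle

\section{Introduction.}

The Brownian web \cite{FINR} is the diffusive limit of many planar systems of coalescing paths; see \cite{SSS} for a survey. Two features make such limits hard to establish. One is crossing before coalescence, as in \cite{NRS,BMSV,CV}. The other is that a path may carry information about the environment ahead of it, as in \cite{RSS,CSST}. This paper concerns a family of models with both features.

Declare the sites of $\Z^2$ open with probability $p$, independently. In the Random Directed Forest a path jumps to an open site above it at minimal $L_1$ distance, chosen uniformly if there are several. Roy, Saha and Sarkar \cite{RSS} showed that this system converges to the Brownian web. Valle and Zuazn\'abar \cite{VZ} introduced crossings by attaching i.i.d.\ positive integers $W_u$ to the sites and sending $u$ to the $W_u$-th $L_1$ level above it that contains an open site. They proved convergence to the Brownian web under three assumptions: $W$ is bounded, $\pr[W=1]>0$, and the jump goes to the upmost open site of the level. Their original aim was the uniform choice within the level, for which they explain that their renewal construction breaks down. We know of no later convergence theorem for this model.

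We remove all three assumptions and determine exactly when convergence holds. The rule that selects the site may be any function of the chosen level and of independent randomness. It need not be symmetric. For the two rules above, the answer is
\[
\text{upmost: }\ y^{3/2}\,\pr[W>y]\to0,\qquad\qquad
\text{uniform: }\ y^{3}\,\pr[W>y]\to0 .
\]
In particular, in the model of \cite{VZ} the variable $W$ may have infinite variance.

The exponents have a simple meaning. A diffusive box of width $n$ and height $n^2$ contains $n^3$ sites, and none of their edges may have width of order $n$ or height of order $n^2$. For coalescing random walks the obstruction due to wide edges is known: Belhaouari, Mountford, Sun and Valle \cite{BMSV} showed that $3+\epsilon$ moments suffice and that $3-\epsilon$ moments are needed. Under the upmost rule long edges are almost vertical, so only their height matters. Our theorem says that, whatever the rule, there is no other obstruction.

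As in \cite{RSS,VZ}, we use renewal times, at which nothing is known about the environment ahead. We construct them differently. A drift inequality brings the explored region back to bounded size, and a funnel-shaped configuration then forces a renewal under any rule. With heavy-tailed $W$ the renewal times have few moments, and a jump made between renewals is correlated with the earlier ones. Much of the work consists in showing that the displacement between renewals still has more than two moments.

\section{The model and the main theorem.}\label{sec:main}

We write $u=(u(1),u(2))$ for sites of $\Z^2$ and call $\Z\times\{t\}$ \emph{row} $t$. Fix $p\in(0,1)$ and a random variable $W$ with values in $\N=\{1,2,\dots\}$. Each site $u$ has a \emph{label} $U_u$ and a \emph{mark} $(W_u,\theta_u)$. The variables $U_u$ and $\theta_u$ are uniform on $[0,1]$, $W_u$ is distributed as $W$, and all are independent. The site $u$ is \emph{open} if $U_u<p$. Put
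\[
L_k:=\{v\in\Z^2: v(2)>0,\ \|v\|_1=k\},\qquad |L_k|=2k-1 .
\]
The $k$-th \emph{level} of $u$ is $u+L_k$, and it is open if it contains an open site. Let $h(u)$ be the index of the $W_u$-th open level of $u$, and $N(u)$ the total number of closed levels of $u$. Then
\begin{equation}\label{closed}
\begin{gathered}
W_u\le h(u)\le W_u+N(u),\\
\pr[N(u)\ge j]\le\pr[u\text{ has a closed level of index}\ge j]\le Ce^{-cj}.
\end{gathered}
\end{equation}

A \emph{selection rule} is a sequence of measurable maps $\phi_k:[0,1]^{L_k}\times[0,1]\to L_k$ such that $\phi_k(\omega,\theta)$ is a site $v$ with $\omega_v<p$ whenever there is one. Given a rule, set
\[
X[u]:=u+\phi_{h(u)}\big((U_{u+v})_{v\in L_{h(u)}},\theta_u\big).
\]
The rule is \emph{symmetric} if, for almost every configuration of labels, reflecting it in the vertical axis reflects the law of the selected site. Our two main examples are symmetric.
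\begin{itemize}
\item The \emph{upmost rule} of \cite{VZ} takes the highest open site, a tie being decided by the larger label.
\item The \emph{uniform rule} takes a uniformly chosen open site. One may use $\theta_u$ for this, or take the site with the smallest label. We cover both versions.
\end{itemize}

The segment from $u$ to $X[u]$ is the \emph{edge} of $u$, and $h(u)=\|X[u]-u\|_1$ is its \emph{length}. The path $\pi^u:[u(2),\infty)\to\R$ interpolates linearly between its \emph{vertices} $X^u_0=u$, $X^u_{i+1}=X[X^u_i]$. For $a\in\R$ and $s>0$, let $\cX_n^{a,s}$ be the set of rescaled paths
\[
t\longmapsto\frac{\pi^u(n^2t)-an^2t}{sn},\qquad t\ge u(2)/n^2,\quad u\in\Z^2 .
\]
By Brownian scaling, the additional time constant $\gamma$ of \cite{VZ} can be absorbed in $s$.

We use the usual topology \cite{FINR,SSS}. The space $\Pi$ consists of the continuous paths $\pi$ with values in $[-\infty,\infty]$ and starting time $t_\pi\in[-\infty,\infty]$, with the metric
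\[
d(\pi,\pi')=|\tanh t_\pi-\tanh t_{\pi'}|\vee\sup_{t\ge t_\pi\wedge t_{\pi'}}\frac{|\tanh\pi(t\vee t_\pi)-\tanh\pi'(t\vee t_{\pi'})|}{1+|t|}.
\]
The space $\mathcal H$ consists of the compact subsets of $\Pi$, with the Hausdorff metric. We need the following standard facts about the Brownian web $\cW$; see \cite{FINR} and \cite[Section 2]{SSS}.
\begin{enumerate}
\item[(W1)] If $(B^z)$ are coalescing Brownian motions started from a deterministic countable dense subset of $\R^2$, then their closure in $\Pi$ is a Brownian web.
\item[(W2)] Almost surely, $\cW$ contains all paths identically equal to $+\infty$ or to $-\infty$. Every other $\pi\in\cW$ is finite at all real times of its domain. For each $t>t_\pi$, its restriction to $[t,\infty)$ belongs to $\cW$ and is the restriction of some $B^z$.
\end{enumerate}

Our first condition is
\begin{equation}\tag{H1}
\lim_{y\to\infty}y^{3/2}\,\pr[W>y]=0 .
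\end{equation}

\begin{proposition}\label{slope}
Assume \textup{(H1)}. The closure $\overline\cX{}^{a,s}_n$ of $\cX_n^{a,s}$ is almost surely compact. There is a constant $\alpha$ such that $\pi^u(t)/t\to\alpha$ almost surely. For a symmetric rule, $\alpha=0$.
\end{proposition}

For $z\in\R^2$ define the \emph{transversal coordinate} $z^\perp:=z(1)-\alpha z(2)$, and let $\xi(u):=(X[u]-u)^\perp$. We write $h$ and $\xi$ for $h(0)$ and $\xi(0)$. Our second condition is
\begin{equation}\tag{H2}
\lim_{y\to\infty}y^{3}\,\pr[|\xi|>y]=0 .
\end{equation}
For a symmetric rule, $\xi$ is just the horizontal displacement of one jump.

\begin{theorem}\label{main}
For every $p\in(0,1)$, every law of $W$ and every selection rule, the following are equivalent.
\begin{enumerate}
\item[(a)] For some $a\in\R$ and $s>0$, the sets $\overline\cX{}^{a,s}_n$ are almost surely compact and converge in distribution in $\mathcal H$ to the Brownian web.
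\item[(b)] Conditions \textup{(H1)} and \textup{(H2)} hold.
\end{enumerate}
In that case $a=\alpha$, and one can take for $s$ the constant $\sigma$ of \eqref{sigma}.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] Under the upmost rule, convergence to the Brownian web holds if and only if $y^{3/2}\,\pr[W>y]\to0$.
\item[(ii)] Under the uniform rule, it holds if and only if $y^3\,\pr[W>y]\to0$.
\item[(iii)] If $y^3\,\pr[W>y]\to0$, then it holds under every rule.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (iii) follows from $|\xi|\le(1+|\alpha|)h$ and \eqref{closed}. Given $h=k$, the labels on $L_k$ are i.i.d.\ conditioned on the level being open, an event of probability at least $p$. Under the upmost rule, $|\xi|\ge j$ forces the $2j-1$ highest sites of the level to be closed. So $\pr[|\xi|\ge j]\le(1-p)^{2j-1}/p$ and (H2) always holds, which gives (i). Under the uniform rule, $X[0]$ is uniform on $L_k$ given $h=k$, by exchangeability. So $\pr[|\xi|>y]\ge\frac12\pr[W\ge2y+2]$, which together with (iii) gives (ii).
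\end{proof}

The proof of Theorem \ref{main} is organized as follows. Section \ref{sec:renewal} constructs the renewal times. Section \ref{sec:one} bounds the displacement between them and proves Proposition \ref{slope}. Section \ref{sec:coal} estimates the coalescing time of two paths. Sections \ref{sec:I} and \ref{sec:T} prove convergence of finitely many paths and tightness, which are conditions $I$ and $T$ in the terminology of \cite{NRS,VZ}. Their conditions $B$ and $E$ are replaced by one density estimate, proved in Section \ref{sec:dens} and used in Section \ref{sec:limit} to identify the limit. Section \ref{sec:nec} shows that (a) implies (b).

In Sections \ref{sec:renewal}--\ref{sec:limit} we assume (H1), so that $\esp[W^q]<\infty$ for $q<3/2$. From Lemma \ref{badblock} to the end of Section \ref{sec:limit} we also assume (H2). Constants $c,C$ may depend on the model and on fixed exponents. A quantity depending on a large parameter $y$ is \emph{negligible} if it is $O(y^{-k})$ for every $k$. We often use the inequality of von Bahr and Esseen \cite{vBE}: martingale differences $d_j$ satisfy $\esp|\sum d_j|^q\le2\sum\esp|d_j|^q$ for $1\le q\le2$.

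\section{Renewal Times.}\label{sec:renewal}

Let $\F_t$ be generated by the labels in rows $\le t$ and the marks in rows $<t$. Call $H(u):=u(2)+h(u)$ the \emph{reach} of $u$. The mark of $u$ and the labels in rows $u(2)+1,\dots,t$ determine whether $H(u)\le t$, and in that case they determine $X[u]$.

For an integer $t\ge u(2)$, let $\Phi_t(u)$ be the first vertex of $\pi^u$ whose reach exceeds $t$. It lies in a row $\le t$, the path up to it is $\F_t$-measurable, and
\begin{equation}\label{flow}
\Phi_{t'}(\Phi_t(u))=\Phi_{t'}(u)\qquad\text{for }t'\ge t .
\end{equation}
We say that $t>u(2)$ is a \emph{renewal time} of $u$ if $\Phi_t(u)$ lies in row $t$. The successive renewal times of one site, and the successive common renewal times of two sites, are $(\F_t)$-stopping times. Paths started in row $t$ are independent of $\F_t$, so at these times the paths start afresh.

To describe the situation at other times we use \emph{states}. A state $\st$ consists of
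\begin{itemize}
\item an integer $t$ and the values of all labels in rows $\le t$;
\item a set $A$ of one or two sites and a finite set $Q\supset A$, both in rows $\le t$;
\item the values of the marks on $Q$, such that $H(v)\le t$ for all $v\in Q\setminus A$.
\end{itemize}
Under $\pr_\st$, all other labels and marks are independent with their original laws. The \emph{size} of the state is
\[
D:=\max_{u\in A}\,\big(t-u(2)+W_u\big).
\]
Let $T$ be the first time after $t$ that is a renewal time of every site of $A$.

\begin{proposition}\label{renewal}
For $1\le q<3/2$ there is $C$ such that $\esp_\st[(T-t)^q]\le CD^q$ for every state.
\end{proposition}

We first treat states of bounded size. In \cite{VZ} a renewal is forced by an open column above the path. We also close the surroundings of the column, so that the rule has no choice, and we add an open row, which synchronizes different paths.

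Fix $k$ with $\pr[W=k]>0$. Let $d\ge k$, $r\ge0$ and $x_0$ be integers, let $M:=2^d(r+2d)$, and consider a state with $t=0$ and $D\le d$. The \emph{funnel} $\Gamma(x_0,r)$ is the event that, in the columns $x_0-M,\dots,x_0+M$,
\begin{itemize}
\item the open sites in rows $1,\dots,M+3k$ are exactly the sites of row $M$ and the sites $(x_0,j)$ with $j\notin(M,M+k]$;
\item $W_v=k$ for all $v\notin Q$ with $-d<v(2)\le M+3k$.
\end{itemize}
Its probability is bounded below by a positive constant that does not depend on the state or on $x_0$.

\begin{lemma}\label{funnel}
On $\Gamma(x_0,r)$, every $u\in A$ with $|u(1)-x_0|\le r$ satisfies $\Phi_{M+3k}(u)=(x_0,M+3k)$. Consequently, for each $d$ there are $\ell_*$ and $c_*>0$ such that $\pr_\st[T\le t+\ell_*]\ge c_*$ whenever $D\le d$.
\end{lemma}

\begin{proof}
The path $\pi^u$ has at most $d$ vertices in rows $\le0$. Let $v$ be one of them, at distance $\varrho\le M$ from column $x_0$. Either $H(v)\le0$ or $W_v\le d$. The open sites $(x_0,1),\dots,(x_0,d)$ lie in distinct levels of $v$, so in both cases $h(v)<\varrho+2d$. Thus $\varrho+2d$ at most doubles at each step, and $\varrho+2d\le M/2$ at all these vertices. Their reaches are below $M/2$, and the first vertex in a positive row lies on column $x_0$.

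If $1\le j<M$, the first $k$ levels of $(x_0,j)$ are open. So the edge of this site has length $k$, and it ends either on the column below row $M$, or in row $M$ at distance less than $k$ from the column. Hence the path visits a site of the latter kind. The $k$-th open level of such a site has index less than $3k$, and its only open site is $(x_0,M+2k)$. From there the path jumps to $(x_0,M+3k)$. No vertex before this one has reach above $M+3k$, which proves the first claim.

For the second claim take $t=0$, $A=\{u,u'\}$ and $M_0:=2^{d+1}d$. If $|u(1)-u'(1)|>2M_0$, use the independent events $\Gamma(u(1),0)$ and $\Gamma(u'(1),0)$. Otherwise use $\Gamma(u(1),2M_0)$.
\end{proof}

A state is \emph{advanced} to time $t'>t$ as follows. Reveal the labels up to row $t'$. Then follow each path from $A$, revealing the marks of its vertices one at a time, up to and including $\Phi_{t'}(u)$. Put $A':=\Phi_{t'}(A)$ and add the visited vertices to $Q$. The result is a state $\st'$. Each revealed variable was chosen on the basis of those revealed before it, so the conditional law of the environment is $\pr_{\st'}$.

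\begin{lemma}\label{drift}
Let $a_0:=\lceil2/p\rceil$ and $1\le q<3/2$. If a state of size $D$ is advanced to time $t'=t+\ell$ with $\ell\ge a_0D$, then the new size $D'$ satisfies $\esp_\st[D'^{\,q}]\le C_1\ell$.
\end{lemma}

\begin{proof}
Before $\Phi_{t'}(u)$, the path from $u\in A$ has fewer than $2\ell$ edges, each of length less than $2\ell$. So $A'$ lies in the $O(\ell^2)$ columns within distance $4\ell^2$ of $A$. Let $\kappa$ be the largest $j\in\{0,\dots,\ell\}$ such that one of these columns has at most $pj/2$ open sites in rows $t'-j+1,\dots,t'$. By Chernoff's bound, $\pr_\st[\kappa\ge j]\le C\ell^2e^{-cj}$, so $\esp_\st[\kappa^q]\le C\ell$.

Let $v\in A'$, $j:=t'-v(2)$ and $j':=j\wedge\ell\ge j/2$. Since $h(v)>j$, the column of $v$ has fewer than $W_v$ open sites in rows $t'-j'+1,\dots,t'$. Therefore $j'\le\kappa$ or $W_v>pj'/2$.

If $v\in A$, then $j'=\ell$ and $W_v\le D\le p\ell/2$. So $\kappa=\ell$ and $j+W_v\le\ell+D\le2\kappa$. If $v\notin A$, then $v\notin Q$ because $H(v)>t$. So its mark is newly revealed, and $j+W_v\le2\kappa+(1+4/p)W_v$. At most $4\ell$ marks are newly revealed, and each has the original law given what precedes it. The largest of the corresponding $W_v$ thus has $q$-th moment at most $4\ell\,\esp[W^q]$.
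\end{proof}

\begin{proof}[Proof of Proposition \ref{renewal}]
We may assume $q>1$. Choose $d\ge k$ with $d^{q-1}\ge2C_1a_0$, and take $\ell_*\ge a_0d$ and $c_*$ from Lemma \ref{funnel}. Advance the state repeatedly, by $\ell(D):=a_0D$ if $D>d$ and by $\ell(D):=\ell_*$ otherwise. Let $t_i$ and $D_i$ be the successive times and sizes, with $t_0=t$. Put $V(D):=D^q+b$, where $b:=2C_1\ell_*/c_*$. By Lemmas \ref{funnel} and \ref{drift},
\[
\esp_\st[V(D_1);\,T>t_1]\le
\begin{cases}
D^q/2+b,& D>d,\\
C_1\ell_*+(1-c_*)b=(1-c_*/2)b,& D\le d.
\end{cases}
\]
Both bounds are at most $\lambda V(D)$ for a constant $\lambda<1$. By \eqref{flow} and iteration, $\esp_\st[V(D_i);T>t_i]\le\lambda^iV(D)$. Finally $T-t\le\sum_{i\ge0}\ell(D_i)\mathbf 1_{\{T>t_i\}}$ and $\ell(D)^q\le CV(D)$, so Minkowski's inequality completes the proof.
\end{proof}

\section{Displacement between renewal times.}\label{sec:one}

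Consider the path from the origin. Write $X_i$ for its vertices, $h_i:=h(X_i)$ and $W_i:=W_{X_i}$. The vertex $X_i$ is determined by the labels and the marks of the earlier vertices. So the marks along the path are i.i.d.\ and independent of the labels.

Put $\tau_0=0$. The renewal times $\tau_1<\tau_2<\cdots$ cut the path into i.i.d.\ \emph{blocks}, and those after $\tau_j$ are independent of $\F_{\tau_j}$. Let $\tau:=\tau_1$, and let $\nu\le\tau$ be the number of edges of the first block. Proposition \ref{renewal} gives $\esp[\tau^q]<\infty$ for $q<3/2$.

We say that an event occurs \emph{at} $v$ if it occurs for the environment seen from $v$. In particular, blocks then refer to the path restarted at $v$.

\begin{lemma}\label{basic}
Fix $k\ge1$.
\begin{enumerate}
\item[(a)] With probability $1-O(y^{-k})$, all $i\le y^3$ satisfy $\|X_i\|_1\le y^{k+7}$ and $h_i\le W_i+\log^2y$.
\item[(b)] Any event $E$ occurs at some $X_i$, $i\le y^3$, with probability at most $Cy^{2k+14}\,\pr[E]+O(y^{-k})$. So this probability is negligible if $\pr[E]$ is.
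\item[(c)] If $0<a\le3$ and $a<3b/2$, there is $K$ such that, with probability $1-O(y^{-k})$, at most $K$ of the first $y^a$ edges are longer than $y^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
With probability $1-O(y^{-k})$ we have $W_i\le y^{k+3}$ for all $i\le y^3$, and $N(v)\le\log^2y$ whenever $\|v\|_1\le y^{k+7}$. Then (a) follows by induction on $i$, and (b) by a union bound. For (c), use (a) and note that $K$ of the first $y^a$ variables $W_i$ exceed $y^b/2$ with probability at most $(Cy^{a-3b/2})^K$.
\end{proof}

\begin{lemma}\label{length}
Let $\mu:=\min\{i:h_i>y\}$. For every $\epsilon>0$, the probability that $\sum_{i<\nu\wedge\mu}h_i>y^{1+\epsilon}$ is negligible.
\end{lemma}

\begin{proof}
Let $H_i:=\max_{j<i}H(X_j)$, with $H_0=0$. The first $i$ edges are found by revealing the labels up to row $H_i$ and the marks of $X_0,\dots,X_{i-1}$. Call the resulting $\sigma$-field $\mathcal G_i$. Revealing also the mark of $X_i$ gives a state with $t=H_i$ and $A=\{X_i\}$, and its time $T$ is a renewal time of the origin.

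If $i\le\mu$, then $H_i-X_i(2)\le y$, so this state has size at most $y+W_i$. Every edge climbs at least one row. Hence, by Proposition \ref{renewal},
\[
\esp[\nu-i\mid\mathcal G_i]\le y+C(y+\esp W)\le C'y\qquad\text{on }\{i<\nu,\ i\le\mu\}.
\]
Applying Markov's inequality after every $\lceil2C'y\rceil$ edges, we see that $\pr[\nu\wedge\mu>m]$ is negligible for $m=\lceil y^{1+\epsilon/2}\rceil$.

By Lemma \ref{basic}(a), it remains to bound $\sum_{i<m}(W_i\wedge y+\log^2y)$. Since $\esp[e^{(W\wedge y)/y}]\le1+2\esp W/y$,
\[
\pr\Big[\sum_{i<m}W_i\wedge y>\tfrac12y^{1+\epsilon}\Big]\le\exp\big(-\tfrac12y^\epsilon+2m\,\esp W/y\big),
\]
which is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slope}]
No edge of the first block is longer than $\tau$. By Lemma \ref{length}, $\sum_{i<\nu}h_i$ therefore has finite moments of all orders $q<3/2$. The law of large numbers gives $\pi^0(t)/t\to\alpha:=\esp[X_\nu(1)]/\esp\tau$, and $\alpha=0$ for a symmetric rule.

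An edge with displacement $w$ can meet a given bounded set from at most $C\|w\|_1$ starting sites, and $\esp h<\infty$. So each bounded set meets finitely many edges almost surely. The slopes of the paths are then locally bounded, and compactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

Let $\zeta_j$ be the transversal increment of the $j$-th block and $S_l:=\zeta_1+\dots+\zeta_l$. The $\zeta_j$ are i.i.d.\ and centred, with finite moments of all orders $q<3/2$.

Suppose that some set of displacement vectors is declared \emph{forbidden}. Let $\Theta_m$ be the maximum of $|X_i^\perp|$ over the vertices of the first $m$ blocks that are reached without using a forbidden edge.

\begin{lemma}\label{lift}
If $1<q\le2$ and $\esp|\zeta_1|^q<\infty$, then for all $b>0$ and $m,K\in\N$,
\[
\pr[\Theta_m>(2K+1)b]\le m\,\pr[\Theta_1>b]+(Cmb^{-q})^K .
\]
\end{lemma}

\begin{proof}
Suppose that $\Theta_1\le b$ at the start of each of the first $m$ blocks, and that $\Theta_m>(2K+1)b$. Then $|S_l|>2Kb$ for some $l\le m$, and the first $l$ steps of $S$ have size at most $b$. So, $K$ times in succession, $S$ moves by more than $b$ within $m$ steps. By the strong Markov property and the inequalities of Doob and von Bahr--Esseen, this has probability at most $(Cmb^{-q})^K$.
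\end{proof}

Call the edge of $u$ \emph{$y$-bad} if $h(u)>y^{3/2}$ or $|\xi(u)|>y$.

\begin{lemma}\label{goodblock}
Forbid the $y$-bad edges. For every $\epsilon>0$, $\pr[\Theta_1>y^{1+\epsilon}]$ is negligible.
\end{lemma}

\begin{proof}
Let $\epsilon$ be small, $m:=\lfloor y^{3/2+\epsilon}\rfloor$ and $z:=y^{1+\epsilon}$. Define $\Theta'_m$ by forbidding instead the edges longer than $z$. By Lemma \ref{length}, $\pr[\Theta'_1>y^{1+2\epsilon}]$ is negligible. Apply Lemma \ref{lift} with $b=y^{1+2\epsilon}$ and with $q<3/2$ so large that $mb^{-q}\le y^{-\epsilon}$. Since $K$ is arbitrary, $\pr[\Theta_m'>y^{1+3\epsilon}]$ is negligible.

Fix $k$. By Lemmas \ref{length} and \ref{basic}, there is $K$ such that the following hold with probability $1-O(y^{-k})$:
\begin{itemize}
\item the first block has at most $m$ edges before its first $y$-bad edge;
\item at most $K$ of the first $m$ edges are longer than $z$;
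\item $\Theta'_m\le y^{1+3\epsilon}$ at each of $X_0,\dots,X_m$.
\end{itemize}
Stop the block before its first $y$-bad edge and cut it at the edges longer than $z$. Each of these edges has $|\xi|\le y$. Each remaining stretch lies within the first $m$ blocks of the path restarted at its first vertex. Hence $\Theta_1\le Ky+(K+1)y^{1+3\epsilon}\le y^{1+4\epsilon}$ for large $y$.
\end{proof}

From now on we assume (H2). It cannot be applied directly to $\xi(X_i)$, because earlier jumps have looked at the labels above $X_i$. We apply it instead to a larger set of sites, chosen without looking ahead.

\begin{lemma}\label{badblock}
For every $r<9/4$, the first block contains a $y$-bad edge with probability $O(y^{-r})$.
\end{lemma}

\begin{proof}
Modify the environment by giving all sites of row $s$ the same mark $(W^{(s)},\theta^{(s)})$, independently for different rows. A path visits each row at most once, so the law of a single path is unchanged. It remains true that $\tau$ is a stopping time, and that $\xi(v)$ is independent of $\F_{v(2)}$ and distributed as $\xi$.

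Put $J_s:=\sum_{0\le j<s}W^{(j)}$, which is $\F_s$-measurable and at least $s$. Fix $1<q<3/2$. The von Bahr--Esseen inequality for the martingale $J_s-s\,\esp W$, stopped at $\tau$, gives $\esp[J_\tau^q]<\infty$.

Let $z:=y^{3/2}$ and $\ell:=1+\log^2y$. Outside an event of negligible probability, $N(v)\le\ell-1$ whenever $\|v\|_1\le y^2$. Suppose that this holds and that $J_\tau\le z$. Then no edge of the block is longer than $z$. By induction along the path, each vertex $X_i$ with $i<\nu$ belongs to
\[
\mathcal S:=\{(x,s):\ 0\le s<\tau,\ J_s\le z,\ |x|\le\ell J_s\}.
\]
The event $\{v\in\mathcal S\}$ belongs to $\F_{v(2)}$, and
\[
\esp|\mathcal S|\le3\ell\,\esp[J_\tau(J_\tau\wedge z)]\le C\ell z^{2-q}.
\]
Up to a negligible term, the probability in the statement is therefore at most
\[
\pr[J_\tau>z]+\esp|\mathcal S|\;\pr[|\xi|>y]\le Cz^{-q}+C\ell z^{2-q}y^{-3}\le C\ell\,y^{-3q/2}.
\]
Since $q<3/2$ is arbitrary, the lemma follows.
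\end{proof}

Let $\Xi_m$ be the maximum of $|X_i^\perp|$ over the first $m$ blocks, with no edge forbidden. Lemmas \ref{goodblock} and \ref{badblock} give the first bound below, and Doob's inequality then gives the second:
\begin{equation}\label{Xi}
\esp[\Xi_1^{\,r}]<\infty\quad(r<9/4),\qquad\qquad\esp[\Xi_m^2]\le Cm .
\end{equation}
We can now define
\begin{equation}\label{sigma}
\sigma^2:=\esp[\zeta_1^2]/\esp\tau,\qquad\cX_n:=\cX_n^{\alpha,\sigma}.
\end{equation}
The funnels $\Gamma(0,1)$ and $\Gamma(1,1)$ make $\pi^0$ renew at two different sites of the same row. So $\zeta_1$ is not almost surely zero, and $\sigma>0$.

\section{Coalescing Time.}\label{sec:coal}

\begin{proposition}\label{coal}
Let $\vartheta_x$ be the first common renewal time at which $\pi^{(0,0)}$ and $\pi^{(x,0)}$ coincide. Then $\pr[\vartheta_x>t]\le C|x|/\sqrt t$ for all $x\ne0$ and $t\ge1$.
\end{proposition}

Let $T_0=0$, let $T_1<T_2<\cdots$ be the common renewal times, and put $Y_j:=\pi^{(x,0)}(T_j)-\pi^{(0,0)}(T_j)$. This is a Markov chain on $\Z$ absorbed at $0$, and we indicate its starting point by a subscript. Let $\Delta$ and $\Delta'$ be the transversal increments of the two paths over $[0,T_1]$, so that $Y_1-Y_0=\Delta'-\Delta$.

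\begin{lemma}\label{pair}
The variables $\Delta$ and $\Delta'$ are centred, with variance at least $\esp[\zeta_1^2]$. Moreover
\[
\sup_x\esp_x\big[T_1^{11/10}+|\Delta|^{11/5}+|\Delta'|^{11/5}\big]<\infty,
\]
and $\chi(x):=\esp_x[\Delta\Delta']\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
The bound on $T_1$ follows from Proposition \ref{renewal}. We have $T_1=\tau_I$ and $\Delta=S_I$, where $I$ is a stopping time for $(\F_{\tau_j})$ with $1\le I\le T_1$. Wald's identities give the mean and the variance. The Burkholder--Rosenthal inequality and \eqref{Xi} give $\esp|S_I|^{11/5}\le C\,\esp[I^{11/10}]$. The same applies to $\Delta'$.

The path from $(x,0)$ stopped at $\Phi_L((x,0))$ is determined by the variables in the columns within distance $L^2+L$ of $x$. The two stopped paths determine whether $T_1\le L$, and in that case they determine $(T_1,\Delta,\Delta')$. So as $|x|\to\infty$, this triple converges in law to its analogue $(\bar T,\bar\Delta,\bar\Delta')$ for two independent paths. By uniform integrability, $\esp\bar T<\infty$, the variables $\bar\Delta,\bar\Delta'$ are centred and square integrable, and $\chi(x)\to\esp[\bar\Delta\bar\Delta']$.

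For independent paths, the increments between common renewal times are i.i.d. Hence the two transversal positions at time $t$, divided by $\sqrt t$, converge to a Gaussian vector with covariance $\esp[\bar\Delta\bar\Delta']/\esp\bar T$. The two positions are independent, so this covariance is zero.
\end{proof}

In place of the Skorohod embedding of \cite{CV,VZ} we use Lyapunov functions, in the spirit of Lamperti \cite{La}. Related arguments for directed forests appear in \cite{RSS,CSST}.

\begin{proof}[Proof of Proposition \ref{coal}]
Put $Z:=Y_1-Y_0$. By Lemma \ref{pair}, $\esp_yZ=0$ for all $y$, and $\esp_y[Z^2;|Z|\le|y|/2]\ge c$ for large $|y|$. Let $f(y):=|y|+|y|^{9/10}$. For $y\neq0$, the quantity $f(y+Z)-f(y)-f'(y)Z$ is at most $-c|y|^{-11/10}Z^2$ if $|Z|\le|y|/2$, and at most $C|Z|$ otherwise. Hence there is $y_0$ such that
\[
\esp_y[f(Y_1)]-f(y)\le-c|y|^{-11/10}+C|y|^{-6/5}\le0\qquad\text{for }|y|>y_0 .
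\]
By Lemma \ref{funnel}, the absorbing state $0$ can be reached from every state. So the expected number of visits to $\{0<|y|\le y_0\}$ is bounded, uniformly in the starting point. It follows that, for every bounded stopping time $\eta$ and every $x\ne0$,
\begin{equation}\label{L1}
\esp_x|Y_\eta|\le f(x)+C\le C|x| .
\end{equation}

Let $L:=\sqrt t$ and $\eta_L:=\min\{j:Y_j=0\text{ or }|Y_j|\ge L\}$. Let $g(y):=y^2$ for $|y|\le2L$ and $g(y):=4L|y|-4L^2$ otherwise. This function is convex, so $g(Y_j)$ is a submartingale. Its drift is at least $c$ when $y_0<|Y_j|<L$. Since $g(y)\le4L|y|$, \eqref{L1} yields $\esp_x\eta_L\le CL|x|$, and hence $\esp_xT_{\eta_L}\le CL|x|$. It also yields $\pr_x[|Y_{\eta_L}|\ge L]\le C|x|/L$. Therefore $\pr[\vartheta_x>t]\le C|x|/L+CL|x|/t$.
\end{proof}

\section{Condition $I$.}\label{sec:I}

\begin{proposition}\label{I}
Let $u_n^1,\dots,u_n^m$ be sites whose rescaled positions converge to $z_1,\dots,z_m\in\R^2$. The corresponding paths of $\cX_n$ converge jointly in distribution to coalescing Brownian motions started at $z_1,\dots,z_m$.
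\end{proposition}

We use the martingale characterization of coalescing Brownian motions, as in \cite{NT}. It suffices that each coordinate be a Brownian motion for the joint filtration, and that any two coordinates have zero bracket until they meet and coincide afterwards.

We also use the following fact \cite[Section VI.6]{JS}. If c\`adl\`ag martingales $M^n$ converge in law to $M$, and $\sup_n\esp\sup_{s\le t}|M^n_s-M^n_{s-}|<\infty$ for all $t$, then $M^n$ and its matrix of quadratic covariations converge jointly to $M$ and its matrix of quadratic covariations.

\begin{proof}
Among the first $Cn^2$ blocks of a path, the largest duration is $o(n^2)$ and the largest transversal displacement is $o(n)$, in probability. By Donsker's theorem and the law of large numbers for $\tau_j$, each rescaled path converges to a Brownian motion. Let $(B^1,\dots,B^m)$ be a subsequential limit of the vector.

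Let $s<s'$, with $s$ not before the starting time of $B^i$. With probability tending to one, every path started by time $n^2s$ has a renewal time in $[n^2s,n^2s']$. On this event, all paths up to time $n^2s$ are determined by $\F_{\lfloor n^2s'\rfloor}$. The increments of the $i$-th path after its first renewal time following $n^2s'$ are independent of this $\sigma$-field. So the increments of $B^i$ after $s'$ are independent of the joint past up to $s$. Letting $s'\downarrow s$ shows that $B^i$ is a Brownian motion for the joint filtration.

Now fix two of the paths, with limits $B$ and $B'$, and let $t_n$ be the later of their starting times. Let $T_0<T_1<\cdots$ be their common renewal times after $t_n$. Let $Y_j$ be their difference at $T_j$, and $\Delta_j,\Delta_j'$ their transversal increments over $[T_{j-1},T_j]$. The size of their state at time $t_n$ is at most twice the longer duration of their current blocks, so it is $o(n^2)$ in probability. By Proposition \ref{renewal} and Lemma \ref{pair}, the same is true of $T_0-t_n$ and of $\max_{j\le Cn^2}(T_j-T_{j-1})$.

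Put $j(s):=\min\{j:T_j>t_n+n^2s\}$, a stopping time bounded by $n^2s+1$. The martingales
\[
M^n_s:=\frac1{\sigma n}\sum_{j=1}^{j(s)}(\Delta_j,\Delta_j')
\]
converge to the increments of $(B,B')$, and they satisfy the condition on jumps by Lemma \ref{pair}. The variables $\Delta_j\Delta_j'-\chi(Y_{j-1})$ are martingale differences bounded in $L^{11/10}$. So the covariation of the two coordinates of $M^n$ equals
\[
(\sigma n)^{-2}\sum_{j=1}^{j(s)}\chi(Y_{j-1})+o(1)
\]
in probability. Since $\chi(x)\to0$ as $|x|\to\infty$, the bracket of $B$ and $B'$ vanishes until they meet.

Finally, apply Proposition \ref{coal} at the first $j$ with $|Y_j|\le\epsilon n$. Except with probability $C\sqrt\epsilon$, the paths coincide from time $T_j+\epsilon n^2$ on. So the probability that $B$ and $B'$ differ at some time more than $2\epsilon$ after they meet is at most $C\sqrt\epsilon$. Let $\epsilon\to0$.
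\end{proof}

\section{Density of paths.}\label{sec:dens}

In Sections \ref{sec:dens}--\ref{sec:limit}, an edge is \emph{bad} if it is $n^{0.95}$-bad, and \emph{good} otherwise. The variables $\Theta_m$ are defined by forbidding the bad edges. Lemma \ref{goodblock} shows that $\pr[\Theta_1>n^{0.96}]$ is negligible. By Lemma \ref{lift} with $q=2$, for every $K$,
\begin{equation}\label{Theta}
\pr[\Theta_m>y]\le C_K(m/y^2)^K+O(n^{-K})\qquad\text{for }m\le3n^2,\ y\ge n^{0.97}.
\end{equation}

Let $\mathcal S\subset\Z^2$ be a function of the environment that commutes with horizontal translations by multiples of $\ell$. Its \emph{density} is
\[
\dens\mathcal S:=\ell^{-1}\,\esp\big|\{v\in\mathcal S:0\le v(1)<\ell\}\big| .
\]
If a random map $f:\mathcal S\to\R$ also commutes with these translations, then summing over translates gives
\begin{equation}\label{transport}
\esp\big|\{v\in\mathcal S:x\le f(v)<x+\ell\}\big|=\ell\,\dens\mathcal S\qquad(x\in\R).
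\end{equation}
In particular, applying $\Phi_t$ does not increase the density.

For integers $t<t'$, let $\cO(t,t')$ be the set of sites $v=\Phi_{t'}(u)$ such that $u(2)\le t$, all edges from $u$ to $v$ are good, and
\[
t'-v(2)+W_v\le n^{3/2}.
\]
For large $n$, the last inequality holds whenever the edge of $v$ is good.

The event $\{v\in\cO(t,t')\}$ depends only on the labels in rows $\le t'$, the marks in rows $<v(2)$, and $W_v$. On this event, the first renewal time of $v$ is larger than $t'$. Hence
\begin{equation}\label{indep}
\{v\in\cO(t,t')\}\text{ is independent of the blocks of $\pi^v$ after the first.}
\end{equation}

Put $\rho(s):=\dens\cO(0,s)$. Every $v\in\cO(0,s)$ satisfies $v(2)\le s<H(v)$, so $\rho(s)\le\sum_{j\ge0}\pr[h>j]=\esp h$. The next lemma says that most paths counted by $\rho$ merge with paths started from a sparse grid.

\begin{lemma}\label{grid}
There is $C_0$ with the following property. Let $\epsilon\in(0,1)$, let $n$ be large enough in terms of $\epsilon$, and let $s\in[n^{1.93},n^2]$ be an integer. Put $s':=\lfloor s/2\rfloor$, $\ell:=\lceil\epsilon\sqrt s\,\rceil$ and $G:=\ell\Z\times\{s'\}$. Then
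\[
\dens\big(\cO(0,s)\setminus\Phi_s(G)\big)\le C_0\,\epsilon\,\rho(s')+n^{-2}.
\]
\end{lemma}

\begin{proof}
The sites of $\cO(0,s)$ lie above row $s'$. By \eqref{flow}, each of them equals $\Phi_s(v)$ for some $v\in\cO(0,s')$ that is joined to it by good edges. Let $g=g(v)$ be the site of $G$ with $0\le v^\perp-g^\perp<\ell$. Call $v$ \emph{lost} if $v\in\cO(0,s')$, the edges from $v$ to $\Phi_s(v)$ are good, and $\Phi_s(v)\ne\Phi_s(g)$. By \eqref{transport}, it suffices to bound the density of lost sites.

Fix $v$ with $v\ne g$, and put $E:=\{v\in\cO(0,s')\}$. The path $\pi^g$ is independent of $E$. Let $T$ be the first common renewal time of $v$ and $g$ after $s'$, and let $m:=\lceil n^{1.8}\rceil$. Condition on the labels in rows $\le s'$, the marks in rows $<v(2)$, and the marks of $v$ and $g$. The marks in rows $<v(2)$ do not affect the two paths. On $E$ we thus have a state with $A=Q=\{v,g\}$ and size at most $n^{3/2}+W_g$. By Proposition \ref{renewal},
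\[
\pr[E,\ T>s'+m]\le Cn^{-0.3}\,\pr[E].
\]

Let $E'\in\F_T$ be the event that $E$ occurs, $T\le s'+m$, and the first block of $\pi^v$ has transversal increment at most $n^{0.96}$ in absolute value. If $v$ is lost and $T\le s'+m$, then this block has only good edges. So $E'$ occurs, unless $\Theta_1>n^{0.96}$ at $v$, which has negligible probability.

On $E'$ we have $|\pi^v(T)-\pi^g(T)|\le\ell+n^{0.96}+\Xi+\Xi'$. Here $\Xi$ and $\Xi'$ are the copies of $\Xi_m$ at $g$ and at the end of the first block of $\pi^v$. Each is independent of $E$, by \eqref{indep}, and has mean at most $Cn^{0.9}$, by \eqref{Xi}. Applying Proposition \ref{coal} at time $T$ gives
\[
\pr[E',\ \Phi_s(v)\ne\Phi_s(g)]\le Cs^{-1/2}(\ell+n^{0.96})\,\pr[E].
\]
Since $n^{0.96}/\sqrt s\le n^{-0.005}$, we obtain $\pr[v\text{ is lost}]\le C_0\epsilon\,\pr[E]$ up to a negligible term. Now sum over the at most $n^{3/2}$ rows that can meet $\cO(0,s')$.
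\end{proof}

Deducing a density bound from pairwise coalescence on successive time scales is an idea that goes back to Bramson and Griffeath \cite{BG}.

\begin{proposition}\label{density}
For large $n$ and $n^{1.95}\le s\le n^2$, we have $\rho(s)\le C/\sqrt s$.
\end{proposition}

\begin{proof}
Put $\psi(s):=\sqrt s\,\rho(s)$. Since $\dens\Phi_s(G)\le1/\ell$, Lemma \ref{grid} gives
\[
\psi(s)\le2/\epsilon+2C_0\epsilon\,\psi(\lfloor s/2\rfloor)\qquad\text{for }n^{1.93}\le s\le n^2 .
\]
Fix $\epsilon$ with $2C_0\epsilon\le2^{-100}$. Starting from $s\ge n^{1.95}$, we can iterate $\lceil0.01\log_2n\rceil$ times. Since $\psi\le n\,\esp h$ on $[1,n^2]$, we get $\psi(s)\le4/\epsilon+\esp h$.
\end{proof}

\section{Condition $T$.}\label{sec:T}

Let $\Lambda_R:=\{z\in\R^2:|z^\perp|\le Rn,\ |z(2)|\le Rn^2\}$. For fixed $R\ge1$ it contains $O(n^3)$ sites. We show that each path has boundedly many bad edges, that these are microscopic, and that the stretches between them are equicontinuous.

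\begin{lemma}\label{few}
There is $K_0$ such that, for every $R$, the following holds with probability tending to one. Every path started in $\Lambda_R$ has at most $K_0$ bad edges among its first $n^2$ edges.
\end{lemma}

\begin{proof}
Let $E_1$ be the event that more than $K$ of the first $n^2$ blocks of $\pi^0$ contain a bad edge. Lemma \ref{badblock} with $r=2.2$ gives $\pr[E_1]\le(Cn^{2-2.09})^K$.

Let $E_2$ be the event that the first block has more than $K$ bad edges before its first edge longer than $n^{1.35}$. By Lemma \ref{length}, this part of the block has at most $n^{1.4}$ edges, except with negligible probability. Bad edges are longer than $n^{0.94}$ for large $n$, so Lemma \ref{basic}(c) applies with $(a,b)=(1.4,\,0.94)$. Hence $\pr[E_1\cup E_2]=O(n^{-26})$ if $K$ is large.

By Lemma \ref{basic}(b), with probability $1-O(n^{-4})$ neither event occurs at any $X_i$ with $i\le n^2$. Increasing $K$ if necessary, Lemma \ref{basic}(c) shows that with probability $1-O(n^{-4})$ at most $K$ of the first $n^2$ edges are longer than $n^{1.35}$. These edges cut the first $n^2$ edges into at most $K+1$ stretches. Divide each stretch according to the blocks of the path restarted at its first vertex. At most $K$ of the pieces contain bad edges, and each contains at most $K$. So there are at most $K_0:=K+(K+1)K^2$ bad edges in all. A union bound over $\Lambda_R$ finishes the proof.
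\end{proof}

The next lemma is the only place where we need the limits in (H1) and (H2) to be zero. Elsewhere, boundedness is enough.

\begin{lemma}\label{small}
For all $R$ and $\delta>0$, with probability tending to one, every edge that meets $\Lambda_R$ satisfies $|\xi(u)|\le\delta n$ and $h(u)\le\delta^2n^2$.
\end{lemma}

\begin{proof}
Put $V:=|\xi|\vee\sqrt h$. By (H1), (H2) and \eqref{closed}, $\pr[V>y]=o(y^{-3})$. An edge with displacement $w$ can meet $\Lambda_R$ from at most $Cn^3(1+|w^\perp|/n+w(2)/n^2)$ starting sites. So the expected number of offending edges is at most $C_{R,\delta}\,n\,\esp[V^2;V>\delta n]$, which tends to zero.
\end{proof}

The following multiscale argument is modelled on the one in \cite{BMSV} for coalescing random walks.

\begin{lemma}\label{chain}
Fix $R$ and $\eta\in(0,1/2)$. With probability at least $1-C_R\sqrt\eta-o(1)$, the following holds. If $u\in\Lambda_R$, and $w$ is a vertex of $\pi^u$ reached through good edges with $w(2)\le u(2)+\eta n^2$, then $|w^\perp-u^\perp|\le7\eta^{1/4}n$.
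\end{lemma}

\begin{proof}
Let $j_0,\dots,j_1$ be the integers $j$ with $n^{1.95}\le2^j\le\eta n^2$. Put $x_j:=2^j/n^2$ and $y_j:=x_j^{1/4}n$, so that $y_j\ge n^{0.98}$. Consider the pairs $(t,v)$ with
\[
t\in2^j\Z,\quad|t|\le(R+1)n^2,\quad v\in\cO(t-2^j,t),\quad|v^\perp|\le(R+7)n .
\]
By Proposition \ref{density}, their expected number is at most $C_Rx_j^{-3/2}$. Call such a pair \emph{fast} if $\Theta_{3\cdot2^j}>y_j$ at the end of the first block of $\pi^v$. By \eqref{indep} and \eqref{Theta} with $K=4$, the expected number of fast pairs over all $j$ is at most
\[
C_R\sum_jx_j^{-3/2}x_j^2\le C_R\sqrt\eta .
\]
By \eqref{Theta} again, with probability $1-o(1)$ we have $\Theta_{2^{j_0+1}}\le n^{0.99}$ at every site of $\Lambda_R$. Assume this, and assume that there is no fast pair.

Let $u$ and $w$ be as in the statement. For $j_0\le j\le j_1+1$, let $t_j$ be the least multiple of $2^j$ that is at least $u(2)+2^j$. Let $v_j:=\Phi_{t_j}(u)$, and let $w_j$ be the vertex of $\pi^u$ at its first renewal time after $t_j$. By \eqref{flow}, $w_j$ is the end of the first block of $\pi^{v_j}$. There are at most $2^{j_0+1}$ blocks between $u$ and $w_{j_0}$, and at most $t_{j+1}-t_j\le3\cdot2^j$ blocks between $w_j$ and $w_{j+1}$. The vertex $w$ precedes $w_{j_1+1}$.

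Stop the path at $w$. Up to $w_{j_0}$, its transversal displacement is at most $n^{0.99}$. Suppose that it goes beyond $w_j$, and that its displacement up to $w_j$ is at most $n^{0.99}+\sum_{j_0\le i<j}y_i$. All edges up to $w_j$ are good, so $(t_j,v_j)$ is one of the pairs above. It is not fast, so the displacement between $w_j$ and $w_{j+1}$ is at most $y_j$. By induction, $|w^\perp-u^\perp|\le n^{0.99}+\sum_jy_j\le7\eta^{1/4}n$ for large $n$.
\end{proof}

\begin{proposition}\label{tight}
The sequence $(\overline\cX_n)$ is tight in $\mathcal H$.
\end{proposition}

\begin{proof}
Let $\omega_n(R,\eta)$ be the largest transversal displacement of a path during a time interval $[t,t+\eta n^2]$ at whose beginning it lies in $\Lambda_R$. By Proposition \ref{slope} and the Arzel\`a--Ascoli theorem (see \cite[Appendix B]{FINR}), it suffices to show that
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\pr[\omega_n(R,\eta)>\epsilon n]=0\qquad\text{for all }R,\epsilon>0 .
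\]
Take $\delta<1$ and work on the events of Lemmas \ref{few}--\ref{chain} for $R':=R+10(K_0+1)$. During such an interval, a path runs through at most two partial edges, $K_0$ bad edges and $K_0+1$ stretches of good edges. Taking these pieces in order, each starts in $\Lambda_{R'}$. Hence
\[
\omega_n(R,\eta)\le(K_0+2)\delta n+7(K_0+1)\eta^{1/4}n ,
\]
which is less than $\epsilon n$ when $\delta$ and $\eta$ are small.
\end{proof}

\section{Identification of the limit.}\label{sec:limit}

\begin{lemma}\label{finite}
Let $a<b<a+1$, $R\ge1$ and $\epsilon\in(0,1)$. There are finitely many deterministic sequences of sites $u_n^1,\dots,u_n^m$, with convergent rescaled positions, such that the following holds with probability at least $1-C_{a,b,R}\,\epsilon-o(1)$.
\begin{enumerate}
\item[$(*)$] Every $\pi\in\overline\cX_n$ with $t_\pi<a$ and $\sup_{[a,b]}|\pi|<R$ coincides on $[b,\infty)$ with the rescaled path from one of $u_n^1,\dots,u_n^m$.
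\end{enumerate}
\end{lemma}

\begin{proof}
The conditions on $\pi$ are open, so it suffices to treat $\pi\in\cX_n$. Put
\[
s:=\Big\lfloor\frac{(b-a)n^2}{2K_0+2}\Big\rfloor,\qquad t_i:=\lceil an^2\rceil+is,\qquad t_i':=t_i+\lfloor s/2\rfloor,\qquad\ell:=\lceil\epsilon\sqrt s\,\rceil .
\]
For $0\le i\le2K_0$, let $G_i$ consist of the sites $g_{i,j}:=(\lfloor\alpha t_i'\rfloor+j\ell,\ t_i')$, $j\in\Z$. For fixed $i$ and $j$, the rescaled position of $g_{i,j}$ converges.

Work on the events of Lemmas \ref{few} and \ref{small}, for a large enough box and with $\delta^2n^2<s$. Take a path as in $(*)$, before rescaling, and follow it from its last vertex at or before time $an^2$. At most $K_0$ of its edges up to time $bn^2$ are bad. The time span of each of them meets at most two of the $2K_0+1$ intervals $[t_i,t_{i+1}]$. So one of these intervals is met only by good edges. Let $u$ be the last vertex of the path at or before its left end $t_i$. Then $v:=\Phi_{t_{i+1}}(u)$ belongs to $\cO(t_i,t_{i+1})$, and
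\[
|\pi^v(t_{i+1})-\alpha t_{i+1}|\le\sigma Rn .
\]
By Lemma \ref{grid}, Proposition \ref{density} and \eqref{transport}, the expected number of sites with these two properties that lie outside $\Phi_{t_{i+1}}(G_i)$ is at most $C\epsilon+o(1)$. So with probability at least $1-C\epsilon-o(1)$, every path as in $(*)$ has merged by time $bn^2$ with the path from some $g_{i,j}$.

By \eqref{Xi}, for large $|j|$ the rescaled path from $g_{i,j}$ is in $[-R,R]$ at time $b$ with probability at most $C(\epsilon j)^{-2}$. At a further cost of $\epsilon$ in probability, we may therefore restrict $j$ to a finite set that does not depend on $n$.
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)} in Theorem \ref{main}]
Collect the sequences of sites given by Lemma \ref{finite} for all rational $a,b,R,\epsilon$. Add one sequence whose rescaled positions converge to each point of $\mathbb Q^2$. This is a countable family.

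By Propositions \ref{I} and \ref{tight}, every subsequence has a further subsequence along which $\overline\cX_n$ and the paths from this family converge jointly. Let $\mathcal Z$ be the limit of $\overline\cX_n$. The limits of the paths are coalescing Brownian motions, and they belong to $\mathcal Z$. By (W1), their closure is a Brownian web $\cW\subset\mathcal Z$. We must show that $\mathcal Z\subset\cW$.

Property $(*)$ defines a closed subset of $\mathcal H\times\Pi^m$, so it holds in the limit with probability at least $1-C\epsilon$. Let $\epsilon\to0$ and use (W2) and the continuity of paths. We find that, almost surely, for every $\pi\in\mathcal Z$ and every rational $b>t_\pi$ with $\pi(b)$ finite, the restriction of $\pi$ to $[b,\infty)$ belongs to $\cW$.

If $\pi\in\mathcal Z$ is nowhere finite, then $\pi\in\cW$ by (W2). Otherwise let $t_0$ be the infimum of the times at which $\pi$ is finite. Letting $b\downarrow t_0$ shows that the restriction of $\pi$ to $[t_0,\infty)$ belongs to $\cW$. If $t_0>t_\pi$, then $\pi(t_0)$ is infinite by continuity, which contradicts (W2). So $t_0=t_\pi$ and $\pi\in\cW$.
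\end{proof}

\section{Necessity of the conditions.}\label{sec:nec}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)} in Theorem \ref{main}]
Assume (a). Let $\mathcal B_n$ be the set of the $n^3$ sites $u$ with $0\le u(2)<n^2$ and $0\le u(1)-au(2)<n$. Call an edge with displacement $w$ \emph{large} if $w(2)>n^2$ or $|w(1)-aw(2)|>n$.

Let $F\subset\Pi$ be the set of paths that start in $[0,1/s]\times[0,1]$ and are affine until they have moved by $1/s$ in space or by $1$ in time. A convergent sequence of such paths is equicontinuous near its starting points. So every path of $\overline F$ is finite and affine on some nondegenerate interval, and by (W2) $\cW\cap\overline F=\emptyset$ almost surely. The compact sets that meet $\overline F$ form a closed subset of $\mathcal H$. Hence
\begin{equation}\label{nolarge}
\pr[\text{some site of $\mathcal B_n$ has a large edge}]\to0 .
\end{equation}

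If $W_u>(2+|a|)n^2$, then the edge of $u$ is large. These events are independent, so \eqref{nolarge} gives $n^3\,\pr[W>(2+|a|)n^2]\to0$. By monotonicity, this is (H1).

Proposition \ref{slope} now applies. If $a\ne\alpha$, the rescaled path from the origin diverges at every positive time, which contradicts tightness. So $a=\alpha$.

Suppose that (H2) fails, so that $n^3\,\pr[|\xi|>n]\ge c>0$ along a subsequence. The events $\{|\xi(u)|>n\}$ are dependent, and we must rule out that they occur only in rare clusters. Let $\ell:=\lfloor\log^2n\rfloor$, and let $N'(u)$ be the number of closed levels among the first $\ell$ levels of $u$. Define $\xi'(u)$ like $\xi(u)$, but using the level of index $W_u+N'(u)$. Put
\[
I_u:=\mathbf 1\{W_u\ge\sqrt n,\ |\xi'(u)|>n\}.
\]
If $n$ is large and all levels of $u$ of index greater than $\ell$ are open, then $I_u=\mathbf 1\{|\xi(u)|>n\}$. By \eqref{closed}, this holds for all $u\in\mathcal B_n$ except with negligible probability.

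Given the labels, the $I_u$ are independent. The sum of their conditional means has the form
\[
\Sigma=\sum_{u\in\mathcal B_n}\ \sum_{k\ge\sqrt n}\pr[W=k]\,f_{u,k},
\]
and $\esp\Sigma\ge c/2$ for large $n$ in the subsequence. Here $f_{u,k}\in[0,1]$ depends only on the labels in the levels $1,\dots,\ell$ and $k,\dots,k+\ell$ of $u$. These levels contain at most $C\ell k$ sites. So, for fixed $k$, a given label affects $f_{u,k}$ for at most $C\ell k$ sites $u$. Lemma \ref{variance} and (H1) give
\[
\operatorname{Var}\Sigma\le C\ell\,\esp[W;W\ge\sqrt n]\;\esp\Sigma=o(\esp\Sigma).
\]
Thus $\pr[\Sigma\ge c/4]\to1$, and some $I_u$ equals $1$ with probability at least $1-e^{-c/4}-o(1)$. This contradicts \eqref{nolarge}.
\end{proof}

\appendix
\section{A variance estimate.}

\begin{lemma}\label{variance}
Let $(U_v)$ be independent. For each $i$ in a countable set, let $f_i\in[0,1]$ be a function of $(U_v)_{v\in S_i}$, where $S_i$ is finite. Let $p_i\ge0$ be summable, with $\sum_{i:v\in S_i}p_i\le\kappa$ for every $v$. Then $\Sigma:=\sum_ip_if_i$ satisfies $\operatorname{Var}\Sigma\le\kappa\,\esp\Sigma$.
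\end{lemma}

\begin{proof}
Let $f_i=\sum_{A\subset S_i}f_i^A$ be Hoeffding's orthogonal decomposition. For $A\ne\emptyset$ we have $\sum_{i:A\subset S_i}p_i\le\kappa$. By the Cauchy--Schwarz inequality,
\[
\operatorname{Var}\Sigma=\sum_{A\ne\emptyset}\Big\|\sum_{i:A\subset S_i}p_if_i^A\Big\|_2^2\le\kappa\sum_ip_i\sum_{A\subset S_i}\|f_i^A\|_2^2=\kappa\sum_ip_i\,\esp[f_i^2]\le\kappa\,\esp\Sigma .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{vBE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965), 299--303.

\bibitem{BMSV} S. Belhaouari, T. Mountford, R. Sun and G. Valle. Convergence results and sharp estimates for the voter model interfaces. \emph{Electron. J. Probab.} 11 (2006).

\bibitem{BG} M. Bramson and D. Griffeath. Asymptotics for interacting particle systems on $\Z^d$. \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980), 183--196.

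\bibitem{CV} C. Coletti and G. Valle. Convergence to the Brownian web for a generalization of the drainage network model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 899--919.

\bibitem{CSST} D. Coupier, K. Saha, A. Sarkar and V. C. Tran. The 2d-directed spanning forest converges to the Brownian web. \emph{Ann. Probab.} 49 (2021), 435--484.

\bibitem{FINR} L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar. The Brownian web: characterization and convergence. \emph{Ann. Probab.} 32 (2004), 2857--2883.

\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{La} J. Lamperti. Criteria for the recurrence or transience of stochastic process. I. \emph{J. Math. Anal. Appl.} 1 (1960), 314--330.

\bibitem{NRS} C. M. Newman, K. Ravishankar and R. Sun. Convergence of coalescing nonsimple random walks to the Brownian web. \emph{Electron. J. Probab.} 10 (2005), 21--60.

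\bibitem{NT} J. Norris and A. Turner. Weak convergence of the localized disturbance flow to the coalescing Brownian flow. \emph{Ann. Probab.} 43 (2015), 935--970.

\bibitem{RSS} R. Roy, K. Saha and A. Sarkar. Random directed forest and the Brownian web. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 1106--1143.

\bibitem{SSS} E. Schertzer, R. Sun and J. M. Swart. The Brownian web, the Brownian net, and their universality. In \emph{Advances in Disordered Systems, Random Processes and Some Applications}, 270--368. Cambridge University Press, 2017.

\bibitem{VZ} G. Valle and L. Zuazn\'abar. A version of the random directed forest and its convergence to the Brownian web. arXiv:1704.05555.

\end{thebibliography}
\end{document}
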